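\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title{On regular words and subshift presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a subshift regular if for every long admissible word $a$ there is a
word $c$ such that $aca$ has the same context as $a$. We show that a subshift
with Property $(A)$, whose associated semigroup is a graph inverse semigroup
$\cS$, has an $\cS$-presentation precisely if it is conjugate to a regular
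subshift. This gives a short proof of Krieger's characterization of these
subshifts by Property $(c)$ and strong bi-instantaneity.

That characterization needs one correction: Property $(c)$ has to hold in a
bi-instantaneous or strongly bi-instantaneous presentation. We prove the
corrected theorem, and we show by an example that without the correction one of
its implications is false.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite strongly connected directed graph with vertex set $\mathfrak P$.
Its graph inverse semigroup $\cS$ (\cite{AH}, \cite[Section 10.7]{L}) is the
semigroup with zero that is generated by orthogonal idempotents $\one_\fp$,
$\fp\in\mathfrak P$, and by two elements $\eta^-,\eta^+$ for each edge $\eta$.
For an edge $\eta$ from $\fq$ to $\fr$ the relations are
\[
\one_\fq\eta^-\one_\fr=\eta^-,\qquad \one_\fr\eta^+\one_\fq=\eta^+,\qquad
\eta^-\eta^+=\one_\fq,\qquad \eta^-\vartheta^+=0\quad(\vartheta\ne\eta).
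\]
For a path $\mu=\eta_1\cdots\eta_n$ put $\mu^-=\eta_1^-\cdots\eta_n^-$ and
$\mu^+=\eta_n^+\cdots\eta_1^+$. For the path of length zero at $\fp$ both
mean $\one_\fp$. A non-zero $s\in\cS$ has a unique normal form $\mu^+\nu^-$,
where $\mu$ and $\nu$ have the same source, and then $s^{-1}=\nu^+\mu^-$.
Idempotents commute, and the maximal ones are the $\one_\fp$. The normal form
also shows:
\begin{itemize}
\item[(N1)] $s$ is determined by $ss^{-1}=\mu^+\mu^-$ and $s^{-1}s=\nu^+\nu^-$.
\item[(N2)] If $gg'$ and $h'h$ are among the $\one_\fp$, then $g$ has the form
$\nu^-$ and $h$ has the form $\mu^+$. Hence $gh$, if non-zero, has one of these
two forms.
\end{itemize}

Take a second finite strongly connected graph $(\cV,\Sigma)$ with a labelling
$\lambda:\Sigma\to\cS$, extended multiplicatively to paths. Let $\cV(\fp)$
consist of the vertices at which a cycle with label $\one_\fp$ starts.
Following \cite{HIK,Kr3} we require:
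\begin{itemize}
\item[(G1)] Every edge has a label of the form $\mu^-$ or $\mu^+$.
\item[(G2)] No $\cV(\fp)$ is empty.
\item[(G3)] Every vertex lies in exactly one $\cV(\fp)$.
\item[(G4)] Edges from $\cV(\fq)$ to $\cV(\fr)$ have their labels in
$\one_\fq\cS\one_\fr\setminus\{0\}$.
\item[(G5)] For $U\in\cV(\fq)$ and $W\in\cV(\fr)$, every element of
$\one_\fq\cS\one_\fr\setminus\{0\}$ labels a path from $U$ to $W$.
\end{itemize}
The paths with non-zero label are then the admissible words of a subshift
$X(\cV,\Sigma,\lambda)$, called an $\cS$-presentation. A presentation of a
subshift $X$ is any subshift that is topologically conjugate to $X$.

Let $X$ be topologically transitive with Property $(A)$ and associated
semigroup $\cS$. Krieger \cite[Theorem 7.4]{Kr3} states that the following are
equivalent (the terms are recalled in Sections 2 and 5):
\begin{itemize}
\item[(I)] $X$ has an $\cS$-presentation.
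\item[(II)] $X$ has Properties $(c)$ and $BI$, and it has a strongly
bi-instantaneous presentation.
\item[(III)] (II) holds, and every bi-instantaneous presentation of $X$ is
strongly bi-instantaneous.
\end{itemize}
\emph{Read literally, the implication from} (II) \emph{or} (III) \emph{to} (I)
\emph{is false.} Its proof rests on \cite[Proposition 7.1]{Kr3}, where one and
the same subshift is strongly bi-instantaneous and has Property $(c)$, and
Property $(c)$ alone is not a conjugacy invariant. We prove all the other
implications as they are stated. We prove the remaining one when Property $(c)$
holds in some bi-instantaneous or strongly bi-instantaneous presentation, a
condition that is also necessary. In particular the theorem holds verbatim for
bi-instantaneous $X$. Transitivity is not needed.

The argument of \cite{Kr3} passes through an auxiliary Property $(B)$, the
invariance of $(B)$ and of $(B)$ together with $(c)$, and the transport of a
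further Condition $(SBI)$. We use none of these. Instead we insert one
idempotent word into every long word and compute in the inverse semigroup. We
take from the literature only the normal form above, and the construction and
invariance of the associated semigroup \cite{Kr1}.

In Section 2 we express the associated semigroup by idempotent words. This
point of view is due to Costa and Steinberg \cite[Section 9]{CS}; compare also
\cite[Section 4]{Kr2}. In Section 3 we characterize the existence of an
$\cS$-presentation by regularity. The identity $\Gamma(aca)=\Gamma(a)$, and the
plan of labelling a graph of words, come from the proof of
\cite[Proposition 7.1]{Kr3}. In Section 4 we derive Property $(c)$, and in
Section 5 the statements on instantaneity. Section 6 contains the theorem. In
Section 7 we give the counterexample, which is made by excluding words from a
Motzkin shift (compare \cite{IK}).

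\section{Idempotent words and the associated semigroup}

Let $X$ be a subshift. For a word $a$ let $\Gamma^-(a)$, $\Gamma^+(a)$ and
$\Gamma(a)$ be the sets of words $x$, of words $y$, and of pairs $(x,y)$, for
which $xa$, $ay$, and $xay$ respectively are admissible. By compactness,
inclusions between such sets can equally be tested with one-sided infinite
$x,y$. We write $a\equiv b$ if $\Gamma(a)=\Gamma(b)$. This is a congruence.
For admissible $a$ put
\[
\omega^+(a)=\{y:\Gamma^-(ay)=\Gamma^-(a)\},\qquad
\omega^-(a)=\{x:\Gamma^+(xa)=\Gamma^+(a)\}.
\]
Note that $\omega^+(a)\subset\omega^+(xa)$ for admissible $xa$, and
symmetrically. A right infinite word is in $\omega^+_\infty(a)$ if all its
prefixes are in $\omega^+(a)$, and $\omega^-_\infty(a)$ is defined symmetrically.

The subshift is \emph{bi-instantaneous} if for every symbol $\sigma$ both
$\omega^\pm(\sigma)$ contain a symbol. Then $\omega^\pm_\infty(a)\ne\emptyset$
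for all admissible $a$. It is \emph{strongly bi-instantaneous} if there is an
$R\in\mathbb N$ such that every admissible word $a$ of length at least $R$ has
a word $c$ with
\begin{equation}\label{sbi}
ca\in\omega^+(a),\qquad ac\in\omega^-(a).
\end{equation}
By iteration, \eqref{sbi} gives
\begin{equation}\label{iter}
caca\cdots\in\omega^+_\infty(a),\qquad \cdots acac\in\omega^-_\infty(a).
\end{equation}
The subshift has \emph{Property $(c)$} with parameter $Q$ if $a\equiv b$
whenever $a$ and $b$ are admissible, of length at least $Q$, agree in their
first $Q$ and in their last $Q$ symbols, and satisfy for both signs
\[
\Gamma^\pm(a)=\Gamma^\pm(b),\qquad
\omega^\pm_\infty(a)\cap\omega^\pm_\infty(b)\ne\emptyset.
\]

The points $x\in X$ with $x_i\in\omega^+(x_{[i-n,i)})\cap\omega^-(x_{(i,i+n]})$
for all $i$ form an $n$-step Markov shift $A_n(X)$. Put $A(X)=\bigcup_nA_n(X)$,
which is assumed to be non-empty. \emph{Property $(A)$} means that there are
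$H_n\ge n$ such that two words of $A_n(X)$ of length at least $3H_n$ have the
same context if they agree in their first $H_n$ and in their last $H_n$ symbols.

Assume Property $(A)$. We recall the associated semigroup $\cS(X)$ from
\cite{Kr1} (see also \cite[Section 2]{HK}). For periodic $q,r\in A(X)$ write
$q\succeq r$ if some point of $A(X)$ is left asymptotic to the orbit of $q$ and
right asymptotic to that of $r$. Consider the points $y\in X$ that are
asymptotic, on the left and on the right, to periodic points of $A(X)$. We call
these the tails of $y$. Let both tails be in $A_n(X)$, and let $y$ agree with
them on $(-\infty,I]$ and on $(J,\infty)$. A \emph{frame} of $y$ of order $n$
is a word $l\,y_{(I,J]}\,r$, where $l,r$ are words of $A_n(X)$ of length
$3H_n$, $l$ ends in $y_{(I-H_n,I]}$, and $r$ begins with $y_{(J,J+H_n]}$.
Two points are equivalent if their left tails are related by $\succeq$ in both
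directions, the same holds for their right tails, and their frames of any order
$n$ have the same context whenever they agree in the first $H_n$ and the last
$H_n$ symbols. The classes $[y]$ are the non-zero elements of $\cS(X)$.

The product $[u][v]$ is zero unless the right tail $q$ of $u$ and the left
tail $r$ of $v$ satisfy $q\succeq r$. In that case it is the class of any point
of $X$ of the form
\begin{equation}\label{splice}
u_{(-\infty,I]}\;m\;v_{(J,\infty)},
\end{equation}
and zero if there is no such point. Here $q,r\in A_n(X)$, $u$ agrees with $q$
on $(I,\infty)$, $v$ agrees with $r$ on $(-\infty,J]$, and $m$ is a word of
$A_n(X)$, longer than $3H_n$, that begins with $u_{(I,I+H_n]}$ and ends in
$v_{(J-H_n,J]}$. By \cite{Kr1}, a topological conjugacy $X\to Z$ maps $A(X)$
onto $A(Z)$, preserves Property $(A)$, and induces an isomorphism
$\cS(X)\cong\cS(Z)$.

Call a non-empty admissible word $e$ \emph{idempotent} if $ee\equiv e$. If
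\eqref{sbi} holds, then $(ac)^\infty\in A(X)$ by \eqref{iter}, since every long
block of this point contains $a$. Taking $a=c=e$ shows that $e^\infty\in A(X)$
for idempotent $e$. Conversely, if $d^\infty\in A(X)$, then
$d^{2j}\equiv d^j$ for large $j$ by Property $(A)$. So the periodic points of
$A(X)$ are the shifts of the points $e^\infty$ with $e$ idempotent.

For idempotent words $e,f$ and a possibly empty word $w$ put
\[
\cl{e,w,f}=\begin{cases}[e^\infty wf^\infty],&\text{if $ewf$ is admissible},\\
0,&\text{otherwise},\end{cases}
\qquad\qquad \cl e=[e^\infty].
\]

\begin{lemma}\label{dict}
Let $X$ have Property $(A)$, and let $d,e,f$ be idempotent words.
\begin{enumerate}
\item If $ewf\equiv ew'f$, then $\cl{e,w,f}=\cl{e,w',f}$.
\item $\cl{e,w,f}\cl{f,w',d}=\cl{e,wfw',d}$.
\item The sets $\cl e\cS(X)\cl f$ cover $\cS(X)$, and the non-zero elements of
$\cl e\cS(X)\cl f$ are the non-zero $\cl{e,w,f}$.
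\item If $e^\infty\succeq f^\infty\succeq e^\infty$, then $\cl e=\cl f$.
\item If $\cS(X)$ is a graph inverse semigroup, then the elements $\cl e$ are
exactly the $\one_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a frame $l\,y_{(I,J]}\,r$ of order $n$ of $y=e^\infty wf^\infty$. By
Property $(A)$, the context of $l$ does not change if we continue $l$ by whole
periods of the left tail, and likewise for $r$. So the frame has the context of
a word $l_1\,ewf\,r_1$, where $l_1$ is a long word of $A_n(X)$ that begins with
the first $H_n$ symbols of $l$ and ends in the last $H_n$ symbols of
$\cdots ee$, and $r_1$ is described symmetrically. A frame of
$e^\infty w'f^\infty$ with the same outer symbols yields $l_1'\,ew'f\,r_1'$,
and $l_1\equiv l_1'$, $r_1\equiv r_1'$ by Property $(A)$.

(2) By Property $(A)$ the word $m$ in \eqref{splice} can be replaced by a long
block of $f^\infty$. The product is therefore $\cl{e,wf^jw',d}$ for a large
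$j$. Apply (1).

(3) Every non-zero element is some $\cl{e,w,f}$, and this equals
$\cl e\cl{e,w,f}\cl f$ by (1) and (2). Conversely, by \eqref{splice} a non-zero
product $\cl es\cl f$ is represented by a point with tails $e^\infty$ and
$f^\infty$.

(4) The frames of order $n$ of a periodic point are words of $A_n(X)$, so
Property $(A)$ applies to them.

(5) The $\cl e$ are idempotents, so they commute. If $\cl e\cl f\ne0$, then
also $\cl f\cl e\ne0$, and $\cl e=\cl f$ by (4). Thus distinct $\cl e$ are
orthogonal. By (3) every idempotent lies below one of them. Hence they are the
maximal idempotents.
\end{proof}

\section{Regular subshifts}

We call a subshift \emph{regular} if there is an $R\in\mathbb N$ such that
every admissible word $a$ of length at least $R$ has a word $c$ with
$aca\equiv a$. Since $aca\equiv a$ implies \eqref{sbi}, a regular subshift is
strongly bi-instantaneous.

\begin{lemma}\label{reg}
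Every $\cS$-presentation is regular, and so is every strongly bi-instantaneous
subshift with Property $(c)$.
\end{lemma}

\begin{proof}
Let $a$ be a path from $U$ to $W$ with $\lambda(a)\ne0$. By (G4) and (G5) there
is a path $c$ from $W$ to $U$ with label $\lambda(a)^{-1}$. The paths $aca$ and
$a$ have the same end points and the same label, so $aca\equiv a$.

For the second claim let $a$ be long and choose $c$ as in \eqref{sbi}. Then
$\Gamma^\pm(aca)=\Gamma^\pm(a)$, and
$\emptyset\ne\omega^\pm_\infty(a)\subset\omega^\pm_\infty(aca)$ by
\eqref{iter}. Property $(c)$ gives $aca\equiv a$.
\end{proof}

\begin{proposition}\label{present}
Let $X$ be regular with Property $(A)$, and let $\cS=\cS(X)$ be a graph inverse
semigroup. Then a higher block system of $X$ is an $\cS$-presentation.
\end{proposition}

\begin{proof}
By Lemma \ref{dict}(5) there are idempotent words $d_\fp$ with
$\cl{d_\fp}=\one_\fp$. Let $u_\fp$ consist of the last $k$ symbols of
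$\cdots d_\fp d_\fp$, where $k>R$ is so large that the $u_\fp$ are distinct and
$u_\fp$ ends in $d_\fp$. For every admissible word $u$ of length $k-1$ or $k$
choose an idempotent word $e_u$ with
\begin{equation}\label{eu}
e_u=c_uu,\qquad ue_u\equiv u.
\end{equation}
Regularity provides such a word. For $u=u_\fp$ we take a high power of $d_\fp$.

Let $\cV$ and $\Sigma$ be the sets of admissible words of length $k$ and
$k+1$. An edge $u\tau=\sigma v$, with symbols $\sigma,\tau$, leads from $u$ to
$v$, and we give it the label $\cl{e_u,\tau,e_v}$. A path from $u$ to $v$
spells a word $uw$ that ends in $v$, and $e_uwe_v\equiv e_uw$ by \eqref{eu}.
By Lemma \ref{dict}(1),(2) and induction on $w$, the label of this path is
\begin{equation}\label{label}
\cl{e_u,w,e_v}.
\end{equation}
This is non-zero precisely if $e_uw$ is admissible, that is, by \eqref{eu},
precisely if $uw$ is admissible. So the paths with non-zero label are the
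admissible words of the $(k+1)$-block system of $X$.

By Lemma \ref{dict}(3),(1), a non-zero element of $\cl{e_u}\cS\cl{e_v}$ has the
form $\cl{e_u,w,e_v}=\cl{e_u,we_v,e_v}$. It is the label of the path that
spells $uwe_v$. Together with \eqref{label} this shows that
$\cV(\fp)=\{u:\cl{e_u}=\one_\fp\}$, that (G3), (G4) and (G5) hold, and hence
that the graph is strongly connected. (G2) holds because $u_\fp\in\cV(\fp)$.

For (G1) consider an edge from $u=\sigma m$ to $v=m\tau$. Write $\epsilon$ for
the empty word. The label of the edge is $gh$, where $g=\cl{e_u,\epsilon,e_m}$
and $h=\cl{e_m,\tau,e_v}$. By \eqref{eu},
\[
g\,\cl{e_m,\epsilon,e_u}=\cl{e_u},\qquad
\cl{e_v,c_vm,e_m}\,h=\cl{e_v,c_vm\tau,e_v}=\cl{e_v}.
\]
Apply (N2).
\end{proof}

\section{Property $(c)$}

In this section $X$ has Property $(A)$, $\cS=\cS(X)$ is a graph inverse
semigroup, and $X$ has a strongly bi-instantaneous presentation $Z$. The first
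lemma plays the role of the familiar fact that long products in a finite
semigroup factor through an idempotent.

\begin{lemma}\label{pump}
There is a $Q\in\mathbb N$ such that to every admissible word $p$ of $X$ of
length $Q$ one can assign a word $p_1ep_2$, with $e$ idempotent and
\[
\Gamma^-(p)\subset\Gamma^-(p_1e),\qquad \Gamma^+(p)\subset\Gamma^+(ep_2).
\]
If $Z$ is regular, one can have $p\equiv p_1ep_2$.
\end{lemma}

\begin{proof}
Let a conjugacy $X\to Z$ and its inverse be given by block maps $\Phi$ and
$\Theta$ with window $[-L,L]$. Put $Q=R+6L$, where $R$ is the constant of $Z$.
With $w=\Phi(p)$ we have $p=p'\Theta(w)p''$, where $p'$ and $p''$ have length
$2L$. Choose $c$ for $w$ as in \eqref{sbi}, with $wcw\equiv w$ if $Z$ is
regular, and put $w^*=w(cw)^j$. The word $\Theta(w^*)$ is a block of a periodic
point of $A(X)$, so for large $j$ it contains an idempotent word $e$. Write
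accordingly
\[
p^*=p'\Theta(w^*)p''=p_1ep_2 .
\]
Let $xpy$ be a point of $X$, and let $\bar xw\bar y$ be its image in $Z$. By
\eqref{iter}, $\bar xw^*$ and $w^*\bar y$ are admissible. Since $w^*$ begins
and ends with $w$, their images under $\Theta$ are $xp'\Theta(w^*)$ and
$\Theta(w^*)p''y$. This gives the two inclusions.

If $Z$ is regular, then $\bar xw^*\bar y\in Z$, and this point is the image of
$xp^*y$. Thus $\Gamma(p)\subset\Gamma(p^*)$ and $\Phi(p^*)=w^*$. The same
computation, with $w$ and $w^*$ exchanged, gives $\Gamma(p^*)\subset\Gamma(p)$.
\end{proof}

We note two consequences, each of which has a time symmetric counterpart.
\begin{itemize}
\item[(P1)] Every admissible word has an admissible extension to the right that
ends in an idempotent word.
\item[(P2)] If $p\in\omega^+(a)$ has length $Q$, then $p_1e\in\omega^+(a)$.
\end{itemize}
From here on we use Lemma \ref{dict}(1)--(3) without mention.

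\begin{lemma}\label{order}
Let $s=\cl{e,w,f}$ and $t=\cl{e,w',f'}$. If
$\Gamma^-(ewf)\subset\Gamma^-(ew'f')$, then $tt^{-1}s=s$. Symmetrically, if
$s=\cl{e,w,f}$, $t=\cl{e',w',f}$ and $\Gamma^+(ewf)\subset\Gamma^+(e'w'f)$,
then $st^{-1}t=s$.
\end{lemma}

\begin{proof}
Assume $s\ne0$, and put $\delta=ss^{-1}$, $\varepsilon=tt^{-1}$. For $z\in\cS$
the hypothesis shows that $zs\ne0$ implies $zt\ne0$. If $z\delta\ne0$, then
$(z\delta)s\ne0$, so $(z\delta)t\ne0$, so $z\delta\varepsilon\ne0$. For any
idempotent $\zeta$, the product $g\zeta h$ is non-zero precisely if
$(g^{-1}ghh^{-1})\zeta$ is. Hence
\[
g\delta h\ne0\iff g\delta\varepsilon h\ne0,\qquad g,h\in\cS .
\]
Write $\delta=\cl{e,v,e}$ and $\delta\varepsilon=\cl{e,v',e}$. Then $xevey$ and
$xev'ey$ are admissible together whenever $x$ begins and $y$ ends with an
idempotent word. By (P1), $eve\equiv ev'e$. So $\delta=\delta\varepsilon$, and
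$\varepsilon s=s$. (For this last step compare \cite[Theorem 2.3]{HK}.)
\end{proof}

\begin{proposition}\label{propc}
If $Z$ is regular, then $X$ has Property $(c)$.
\end{proposition}

\begin{proof}
Let $a,b$ satisfy the hypotheses of Property $(c)$ with the parameter $2Q$.
Write $a=pa'q$ and $b=pb'q$, where $p,q$ have length $Q$, and let
$p\equiv p_1ep_2$, $q\equiv q_1fq_2$ as in Lemma \ref{pump}. Put
\[
s=\cl{e,p_2a'q_1,f},\qquad t=\cl{e,p_2b'q_1,f}.
\]
For words $x=e'x'$ and $y=y'f'$, with $e',f'$ idempotent, put
$g_x=\cl{e',x'p_1,e}$ and $h_y=\cl{f,q_2y',f'}$. Then
\[
g_xsh_y=\cl{e',x'ay',f'},\qquad g_xth_y=\cl{e',x'by',f'}.
\]
By (P1), $a\equiv b$ follows once we show that these two elements are always
equal.

By (P2) there are $u\in\omega^-(a)\cap\omega^-(b)$, beginning with an
idempotent word, and $v\in\omega^+(a)\cap\omega^+(b)$, ending in one. We have
\[
\Gamma^-(uav)=\Gamma^-(ua)=\Gamma^-(ub)=\Gamma^-(ubv),
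\]
and symmetrically $\Gamma^+(uav)=\Gamma^+(ubv)$. Lemma \ref{order} and (N1)
give $g_ush_v=g_uth_v$. With $\delta=g_u^{-1}g_u$ and
$\varepsilon=h_vh_v^{-1}$ it follows that
\begin{equation}\label{core}
\delta s\varepsilon=\delta t\varepsilon .
\end{equation}
Now let $g=g_x$ and $h=h_y$. Since $\Gamma^-(xay)\subset\Gamma^-(xav)$, Lemma
\ref{order} yields
\[
gsh=(gsh_v)(gsh_v)^{-1}gsh=gs\,\varepsilon\,(gs)^{-1}(gs)\,h=gs\varepsilon h.
\]
Symmetrically $gsh=g\delta sh$. As $g\delta=(g\delta g^{-1})g$, we get
$g\delta s\varepsilon h=g\delta sh=gsh$. In the same way
$g\delta t\varepsilon h=gth$. Apply \eqref{core}.
\end{proof}

\section{Bi-instantaneous presentations}

\begin{proposition}\label{strong}
Let $X$ have Property $(A)$, let $\cS(X)$ be a graph inverse semigroup, and let
$X$ have a strongly bi-instantaneous presentation. If $X$ is bi-instantaneous,
then it is strongly bi-instantaneous.
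\end{proposition}

\begin{proof}
Let $a$ be admissible. By (P2) there are $eu\in\omega^-(a)$ and
$vf\in\omega^+(a)$ with $e,f$ idempotent. Then $t=\cl{e,uav,f}$ is non-zero.
Write $t^{-1}=\cl{f,c_0,e}$ and put $c=vfc_0eu$.

Let $xa$ be admissible. To show that $xaca$ is admissible we may assume by (P1)
that $x=e'x'$ with $e'$ idempotent. Then $s=\cl{e',x'av,f}\ne0$, and
\[
\Gamma^+(xavf)\subset\Gamma^+(avf)=\Gamma^+(euavf).
\]
By Lemma \ref{order}, $st^{-1}t=s\ne0$, which says that $xacavf$ is admissible.
Hence $ca\in\omega^+(a)$. Symmetrically $ac\in\omega^-(a)$.
\end{proof}

We state Property $BI$ of \cite[Section 6]{Kr3} in terms of points. Let
$\Psi^-,\Psi^+$ map the admissible words of length $2L+1$ to words of length
$L+1$, and write $\Psi^\pm_i(x)=\Psi^\pm(x_{[i-L,i+L]})$. They are a pair of
$BI$-mappings if for every $x\in X$ there is an $x'\in X$ with
\begin{equation}\label{bi}
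x'_{(-\infty,L+1]}=x_{(-\infty,0]}\Psi_0^+(x),\qquad
\Psi^\pm_i(x')=\Psi^\pm_i(x)\quad(i\le0),
\end{equation}
and if the time symmetric condition holds. \emph{Property $BI$} means that such
a pair exists. The next lemma and its argument are those of
\cite[Theorem 6.7]{Kr3}. We include the proof for completeness.

\begin{lemma}\label{BI}
A subshift $X$ has Property $BI$ if and only if it has a bi-instantaneous
presentation. This is the case if it has a strongly bi-instantaneous
presentation.
\end{lemma}

\begin{proof}
Let $Z$ be a bi-instantaneous presentation. Replacing $Z$ by a higher block
system, we may assume that a conjugacy $Z\to X$ is given by a one-block map
$\Phi$ and that its inverse has the window $[-L,L]$. For each symbol $\sigma$
of $Z$ choose $\psi^\pm(\sigma)\in\omega^\pm(\sigma)$ of length $L+1$, and for
$x=\Phi(z)$ put $\Psi^\pm_i(x)=\Phi(\psi^\pm(z_i))$. If $z'\in Z$ continues
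$z_{(-\infty,0]}\psi^+(z_0)$, then $x'=\Phi(z')$ satisfies \eqref{bi}. The
other half is symmetric.

Conversely, given a pair of $BI$-mappings, recode $X$ by
$\theta(x)_i=(\Psi^-_i(x),x_i,\Psi^+_i(x))$. By \eqref{bi}, $\theta(x')$ agrees
with $\theta(x)$ on $(-\infty,0]$, and $\theta(x')_1$ depends only on
$\theta(x)_{[-L,0]}$. With the symmetric statement, this shows that the
$(L+1)$-block system of $\theta(X)$ is bi-instantaneous.

Finally, \eqref{sbi} makes the $R$-block system of a strongly bi-instantaneous
subshift bi-instantaneous.
\end{proof}

\section{The characterization}

\begin{theorem}\label{main}
Let $X$ have Property $(A)$, and let its associated semigroup be a graph
inverse semigroup $\cS$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has an $\cS$-presentation.
\item[(ii)] $X$ has a regular presentation.
\item[(iii)] $X$ has a strongly bi-instantaneous presentation with Property
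$(c)$.
\item[(iv)] $X$ has Property $BI$ and a strongly bi-instantaneous presentation,
every presentation of $X$ has Property $(c)$, and every bi-instantaneous
presentation of $X$ is strongly bi-instantaneous.
\end{itemize}
\end{theorem}

\begin{proof}
All presentations of $X$ have Property $(A)$ and associated semigroup $\cS$.
By Lemma \ref{reg}, each of (i) and (iii) implies (ii). By Proposition
\ref{present}, (ii) implies (i). To get (iv) from (ii), apply Propositions
\ref{propc} and \ref{strong} to the presentations of $X$, and Lemma \ref{BI}
to $X$. Clearly (iv) implies (iii).
\end{proof}

\begin{corollary}\label{cor}
For $X$ as in Theorem \ref{main}, {\rm(I)} implies {\rm(II)}, and {\rm(II)} is
equivalent to {\rm(III)}. Given {\rm(II)}, statement {\rm(I)} holds if and only
if some bi-instantaneous presentation of $X$ has Property $(c)$. If $X$ itself
is bi-instantaneous or strongly bi-instantaneous, then {\rm(I)}, {\rm(II)} and
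{\rm(III)} are equivalent.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}, Proposition \ref{strong} and Lemma \ref{BI}.
\end{proof}

By Lemma \ref{BI}, the existence of a strongly bi-instantaneous presentation
can be omitted from (III), as is done in the abstract of \cite{Kr3}.

\section{An example}

This section is not needed for the proofs above. Let $\mathcal D_2$ be the
graph inverse semigroup of one vertex with two loops $\alpha,\beta$. We regard
$\alpha^-,\beta^-$ as opening and $\alpha^+,\beta^+$ as closing brackets. Add
two symbols $\circ$ and $\bullet$, and let $\lambda(a)\in\mathcal D_2$ be the
product of the brackets in the word $a$. Let $Z$ be the subshift whose
admissible words are the words $a$ with $\lambda(a)\ne0$ that contain none of
the words
\[
\bullet\,(\alpha^+)^n\,\bullet,\qquad n\ge0 .
\]
(Such words can always be extended by $\circ$.) Let $X$ be the presentation of
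$Z$ that is obtained by the recoding $z\mapsto(z_i,\bar z_{i+1})_{i\in\mathbb Z}$,
where $\bar\sigma=+$ for both closing brackets $\sigma$, and
$\bar\sigma=\sigma$ for all other symbols.

\begin{theorem}
The subshift $X$ is topologically transitive, has Property $(A)$, and has the
associated semigroup $\mathcal D_2$. It satisfies {\rm(II)} and {\rm(III)}, but
it has no $\mathcal D_2$-presentation.
\end{theorem}

\begin{proof}
\emph{Contexts in $Z$.} Call a word \emph{mixed} if it is not a power of
$\alpha^+$. Put $\iota(a)=1$ if $a$ begins with some $(\alpha^+)^n\bullet$, put
$\tau(a)=1$ if $a$ ends in some $\bullet(\alpha^+)^n$, and let these numbers be
$0$ otherwise. For admissible $x,a,y$, with $a$ mixed, $xay$ is admissible
precisely if
\begin{equation}\label{crit}
\lambda(x)\lambda(a)\lambda(y)\ne0,\qquad \tau(x)\iota(a)=\tau(a)\iota(y)=0 .
\end{equation}
So the triple $(\lambda(a),\iota(a),\tau(a))$ determines the context of a mixed
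word. Conversely, $\Gamma^-(a)$ and $\Gamma^+(a)$ determine the triple. Indeed,
$\iota(a)=0$ means that $\bullet\in\Gamma^-(a)$. If $\lambda(a)=\mu^+\nu^-$,
then among the words of opening brackets in $\Gamma^-(a)$, the word $\mu^-$ is
the longest that is the only one of its length. The same applies to $\tau(a)$
and $\nu$.

If $\lambda(a)=\mu^+\nu^-$, then $c={\circ}\nu^+\mu^-{\circ}$ satisfies
\eqref{sbi}. So $Z$ is strongly bi-instantaneous. If also $b$ is admissible
with $\lambda(b)=\mu_1^+\nu_1^-$, then $a{\circ}\nu^+\mu_1^-{\circ}b$ is
admissible. So $Z$ is topologically transitive.

\emph{Property $(A)$.} In a point of $A_n(Z)$ every bracket has its partner
within distance $n$. For if a closing bracket has no partner among the $n$
symbols before it, then these have a product $\mu^+$, and one of the pasts
$\alpha^-\mu^-{\circ}$, $\beta^-\mu^-{\circ}$ is incompatible with the bracket.
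Opening brackets are treated symmetrically. Conversely, if all brackets of a
point have partners within distance $n$, then its blocks of length $n+1$ are
mixed, and the point is in $A_{n+1}(Z)$ by \eqref{crit}. A long word of
$A_n(Z)$ is therefore mixed, and its triple can be read from its first and last
$n+1$ symbols. So $Z$ has Property $(A)$.

\emph{The semigroup.} Cut a periodic point of $A(Z)$ outside all pairs of
brackets. This writes it as $d^\infty$ with $\lambda(d)=\one$, and the points
$d^\infty{\circ}^\infty$ and ${\circ}^\infty d^\infty$ are in $A(Z)$. By Lemma
\ref{dict}(3),(4), every non-zero element of $\cS(Z)$ has the form
$\cl{\circ,w,\circ}$. By \eqref{crit} and Lemma \ref{dict}(1),(2), the map
$\mu^+\nu^-\mapsto\cl{\circ,\mu^+\nu^-,\circ}$, $0\mapsto0$, is a homomorphism
of $\mathcal D_2$ onto $\cS(Z)$, and it sends only $0$ to $0$. It is injective
because, as we have seen, an element of $\mathcal D_2$ is determined by its
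left and right annihilators.

\emph{$Z$ does not have Property $(c)$.} The words $a=(\alpha^+)^{2n}$ and
$b=(\alpha^+)^n{\circ}(\alpha^+)^n$ have the same sets $\Gamma^\pm$, and the
infinite repetitions of $\circ$ lie in their sets $\omega^\pm_\infty$. But
${\bullet}b{\bullet}$ is admissible and ${\bullet}a{\bullet}$ is not. Since $n$
is arbitrary, Property $(c)$ fails. By Theorem \ref{main}, $X$ has no
$\mathcal D_2$-presentation.

\emph{$X$ has Property $(c)$.} An admissible word of $X$ amounts to a pair
$(a,\kappa)$, where $a\sigma$ is admissible in $Z$ for some symbol $\sigma$
with $\bar\sigma=\kappa$. Suppose that $\kappa=+$ and that $\lambda(a)$ has the
form $\mu^+$. Then the pasts $\alpha^-\mu^-{\circ}$ and $\beta^-\mu^-{\circ}$
both occur, and they force different symbols $\sigma$. So the set
$\omega^+_\infty$ of this word is empty, and Property $(c)$ asks nothing of it.

In all other cases $\sigma$ is determined by $(a,\kappa)$, the word $a\sigma$
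is mixed, and the pasts and futures of $(a,\kappa)$ are the recoded pasts and
futures of $a\sigma$. Let two such words $(a,\kappa)$, $(b,\kappa)$ have the
same first symbol and the same sets $\Gamma^\pm$. Then they determine the same
$\sigma$, and $\Gamma^\pm(a\sigma)=\Gamma^\pm(b\sigma)$. So $a\sigma$ and
$b\sigma$ have the same triple, and hence the same context. The same then holds
for $(a,\kappa)$ and $(b,\kappa)$.

Thus $X$ has Property $(c)$ with the parameter $1$. By Lemma \ref{BI} it
satisfies (II), and by Corollary \ref{cor} it satisfies (III).
\end{proof}

\end{document}
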